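\documentclass[11pt, reqno, a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}

\title{On a Comparison Argument for the Stability of Second-Order $1$-bit Sigma-Delta Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A second-order Sigma-Delta ($\Sigma\Delta$) scheme with a minimally supported feedback filter turns the samples $y_n$ of a bandlimited signal $f$ into bits $q_n\in\{-1,1\}$ through the recurrence
\[
v_n=\tfrac{k+1}{k}v_{n-1}-\tfrac1k v_{n-k-1}+y_n-q_n,
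\]
where each bit is chosen to minimize $|v_n|$. The classical $\ell^1$ criterion shows that $v$ is bounded if $\|f\|_\infty\le 1-2/k$. Joy, Krahmer and Lupoli \cite{JKL} extended this to $\|f\|_\infty<1-e^2/(k+1)^2$ for $k\ge3$, with an explicit sampling rate and an explicit bound on $v$.

We give a short proof of their theorem, including its constants. The recurrence is a first-order scheme for the difference between $v$ and its moving average. Since averaging preserves inequalities, a single concave majorant controls both the height and the duration of the excursions of $v$ from $[-1,1]$. The proof also gives a smaller bound on $v$ and a larger range of amplitudes.
\end{abstract}

\section{Introduction}

An analog-to-digital converter samples a signal and replaces the samples by elements of a finite alphabet. In $1$-bit $\Sigma\Delta$ quantization the alphabet is $\{-1,1\}$, and accuracy comes from oversampling. A state variable records the errors made so far, and later bits are chosen to compensate for them. Error estimates for such a scheme require it to be \emph{stable}, meaning that the state variable stays bounded.

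Beyond first order, stability has been approached in several ways. For the standard second-order scheme with constant input, one can follow the state along explicit parabolas \cite{HZ,FF}. For general inputs, one can modify the quantization rule \cite{Yilmaz,DD}. A third option is to keep the greedy rule and use a feedback filter of small $\ell^1$ norm \cite{Gunturk,DGK}. At second order, this takes a filter whose length is of order $(1-\|f\|_\infty)^{-1}$.

Joy, Krahmer and Lupoli \cite{JKL} showed that a length of order $(1-\|f\|_\infty)^{-1/2}$ is enough for a bandlimited signal sampled sufficiently fast. Their proof, the only one we know of, expands the state in the powers of a companion matrix and determines the signs and the growth of the resulting coefficients. It then identifies an extremal initial configuration, the critical trigger. Finally, it passes from constant to varying inputs by studying the monotonicity, the concavity and the zero of a gap function.

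In this paper, we replace these steps by one induction, which compares the state with an explicit concave function and applies directly to varying inputs. We keep the concluding idea of \cite{JKL}, which is to show that large states of opposite signs cannot be close in time. The only result on bandlimited functions or $\Sigma\Delta$ schemes that we use without proof is Bernstein's inequality.

Section~\ref{sec:background} describes the scheme and states the result. Section~\ref{sec:stability} contains the whole proof, first for a single trajectory and then for the full state sequence. Section~\ref{sec:conclusions} concludes with two questions.

\section{Background and Main Result}\label{sec:background}

We first fix the class of signals and then the quantization scheme. The conventions are those of \cite{JKL}.

\subsection{Sigma-Delta quantization}

Let $PW_1(\mathbb R)$ be the space of real-valued $f\in L^2(\mathbb R)$ whose Fourier transform $\hat f(\xi)=\int f(t)e^{-2\pi i\xi t}\,dt$ is supported in $[-\frac12,\frac12]$. Such an $f$ is bounded and extends to an entire function of exponential type at most $\pi$. Bernstein's inequality \cite[Chapter~11]{Boas} therefore states that
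\begin{equation}\label{eq:bernstein}
\|f'\|_\infty\le\pi\|f\|_\infty\qquad\text{for all } f\in PW_1(\mathbb R).
\end{equation}
Given samples $y_n=f(n/\lambda)$ and a feedback filter $h=(h_j)_{j\ge1}$, the greedy $\Sigma\Delta$ scheme computes, for $n\ge0$,
\begin{equation}\label{eq:scheme}
a_n=\sum_{j\ge1}h_jv_{n-j}+y_n,\qquad q_n=\operatorname{sign}(a_n),\qquad v_n=a_n-q_n,
\end{equation}
with $\operatorname{sign}(0)=1$. We refer to \cite{DD,Gunturk} for the way a bound on $\|v\|_\infty$ enters the reconstruction error.

\subsection{Second-order schemes with minimal support}

Throughout, $k\ge3$ is an integer and $h$ is the second-order filter of \cite{Gunturk,DGK} whose only nonzero entries are $h_1=\frac{k+1}{k}$ and $h_{k+1}=-\frac1k$. Thus
\begin{equation}\label{eq:rec}
v_n=\frac{k+1}{k}\,v_{n-1}-\frac1k\,v_{n-k-1}+y_n-q_n .
\end{equation}
The initial values $v_{-k-1},\dots,v_{-1}$ are arbitrary numbers in $[-1,1]$. For this filter, the classical criterion $\|h\|_{\ell^1}+\|y\|_\infty\le2$ (see \cite{SS,Gunturk}) takes the following form.

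\begin{prop}\label{prop:classical}
If $\|y\|_\infty\le1-\frac2k$, then $\|v\|_\infty\le1$.
\end{prop}

\begin{proof}
If all states before $v_n$ lie in $[-1,1]$, then $|a_n|\le2$, and so $|v_n|=\bigl||a_n|-1\bigr|\le1$.
\end{proof}

The main result of \cite{JKL} goes beyond this range. We state it here in qualitative form; Theorem~\ref{thm:main} supplies the constants.

\begin{theorem}[{\cite[Theorem~2.6]{JKL}}]\label{thm:qualitative}
Let $k\ge3$ and let $f\in PW_1(\mathbb R)$ satisfy $\|f\|_\infty<1-\frac{e^2}{(k+1)^2}$. Then $\|v\|_\infty\le C$ whenever $\lambda\ge c$. The positive constants $c$ and $C$ depend only on $\|f\|_\infty$ and $k$, and they increase with $\|f\|_\infty$ and decrease with $k$.
\end{theorem}

\section{Stability of Second-Order Filters}\label{sec:stability}

The argument has three parts. We rewrite the recurrence in terms of a moving average, use this form to bound a single trajectory, and then show that for slowly varying inputs the bound applies to every trajectory.

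\subsection{Problem setup and key concepts}

By \eqref{eq:scheme}, $q_n=-1$ implies $v_n<1$, and $q_n=1$ implies $v_n\ge-1$. This gives the well-known implications (cf.\ \cite{Yilmaz} and \cite[Lemma~4.1]{JKL})
\begin{equation}\label{eq:sign}
v_n>1\ \Longrightarrow\ q_n=1,\qquad\qquad v_n<-1\ \Longrightarrow\ q_n=-1 .
\end{equation}
Lemma~\ref{lem:trajectory} and Proposition~\ref{prop:slow} use the scheme only through \eqref{eq:rec} and \eqref{eq:sign}. Both are invariant under $(v,y,q)\mapsto(-v,-y,-q)$, so we may argue by symmetry despite the convention for $\operatorname{sign}(0)$.

Next, \eqref{eq:rec} can be written as
\begin{equation}\label{eq:w}
w_n=w_{n-1}+y_n-q_n,\qquad\text{where}\quad w_n:=v_n-\frac1k\sum_{i=n-k}^{n-1}v_i .
\end{equation}
This factorization of the filter is known; see, e.g., \cite{GKK}. A related averaging identity is used for the filter coefficients in \cite[Lemma~4.7]{JKL}. We will apply it to the state itself, on the following blocks.

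\begin{definition}
Let $m\ge-1$ and $J\ge1$. The block $(v_{m+1},\dots,v_{m+J})$ is a \emph{positive trajectory} if all its entries exceed $1$ and $v_m\le1$. It is \emph{regular} if, in addition, $v_{m-k},\dots,v_m\ge-1$.
\end{definition}

Trajectories need not be maximal. Since $v_{-1}\le1$, every state $v_p>1$ is the last entry of a positive trajectory. The regular ones correspond to the generalized triggering sequences of \cite{JKL}.

\subsection{Trajectories for general input sequences}

For $0<\eps\le\frac2k$, define
\begin{equation}\label{eq:B}
B=B(\eps,k):=1+\frac{4-k^2\eps^2}{(k+1)\eps}\ \ge\ 1 .
\end{equation}
The next lemma is the core of the proof. It uses the standard device of comparison with a supersolution, and it requires no smoothness of the input. We write $z_+=\max\{z,0\}$.

\begin{lemma}\label{lem:trajectory}
Let $0<\eps\le\frac2k$, and let $(v_{m+1},\dots,v_{m+J})$ be a regular positive trajectory with $y_{m+1},\dots,y_{m+J}\le1-\eps$. Then
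\[
y_{m+1}>1-\frac2k,\qquad J<\frac4\eps,\qquad \max_{1\le j\le J}v_{m+j}\le B .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:sign}, all bits on the trajectory equal $1$. As $v_m\le1$ and $v_{m-k}\ge-1$, equation \eqref{eq:rec} gives $1<v_{m+1}\le\frac2k+y_{m+1}$, which is the first claim.

Put $x_j:=v_{m+j}+1$, so that $x_0\le2$ and $x_{-k},\dots,x_{-1}\ge0$. For $1\le j\le J$, equation \eqref{eq:w} gives $w_{m+j}\le w_m-j\eps$, that is,
\[
x_j\le x_0-j\eps+\frac1k\sum_{i=j-k}^{j-1}x_i-\frac1k\sum_{i=-k}^{-1}x_i .
\]
Each term of negative index in the first sum cancels against the second sum, and the remaining terms of the second sum are nonnegative. Hence
\begin{equation}\label{eq:sub}
x_j\le2-j\eps+\frac1k\sum_{i=(j-k)_+}^{j-1}x_i\qquad(1\le j\le J).
\end{equation}
Let $s:=2-k\eps\ge0$, and consider the concave $C^1$ function
\[
P(z):=2+\frac{2sz-\eps\,(z-k)_+^2}{k+1},\qquad z\ge0 .
\]
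It is affine on $[0,k]$, while
\begin{equation}\label{eq:parabola}
P(z)=2+\frac{z(4-\eps z)-k^2\eps}{k+1},\qquad P'(z)=\frac{2(2-\eps z)}{k+1}\qquad\text{for } z\ge k .
\end{equation}
This function satisfies the reverse of \eqref{eq:sub}. Indeed, for $1\le j\le k$, summing an arithmetic progression gives
\[
2-j\eps+\frac1k\sum_{i=0}^{j-1}P(i)=2+\frac{sj}{k}+\frac{sj(j-1)}{k(k+1)}=2+\frac{sj}{k+1}\cdot\frac{k+j}{k}\le P(j).
\]
For $j>k$, the tangent line bound $P(j-l)\le P(j)-lP'(j)$ gives
\[
2-j\eps+\frac1k\sum_{l=1}^{k}P(j-l)\le2-j\eps+P(j)-\frac{k+1}{2}P'(j)=P(j).
\]
Since $x_0\le2=P(0)$, induction on $j$ yields $x_j\le P(j)$ for $0\le j\le J$.

By \eqref{eq:parabola}, $P$ attains its maximum at $z=2/\eps\ge k$, where it equals $B+1$. This proves the bound on the states. Also by \eqref{eq:parabola}, $P(z)<2$ for $z\ge4/\eps$. Since $P(J)\ge x_J>2$, it follows that $J<4/\eps$.
\end{proof}

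\subsection{Stability for bandlimited functions}

We can now state the quantitative result. With the bound $M$, it is \cite[Theorem~4.22]{JKL}. The intermediate bound $B$ is what our proof produces.

\begin{theorem}[Stability for bandlimited signals]\label{thm:main}
Let $k\ge3$, let $f\in PW_1(\mathbb R)$, and suppose that $\eps:=1-\|f\|_\infty>\frac{e^2}{(k+1)^2}$. Let $y_n=f(n/\lambda)$, where $\lambda>0$ satisfies
\[
\lambda\ge\lambda_0:=\frac{16e\,\|f\|_\infty}{k\,\eps\left(\eps-\frac{e^2}{(k+1)^2}\right)} .
\]
Then, for all initial values in $[-1,1]^{k+1}$, we have $\|v\|_\infty\le1$ if $\|f\|_\infty\le1-\frac2k$, and otherwise
\[
\|v\|_\infty\le B(\eps,k)\le M:=\|f\|_\infty+\frac2k+\frac{(\mu-\gamma\eps)^2}{2\alpha\eps}.
\]
Here $\gamma=\left(1+\frac1k\right)\left(1-\frac1{2k}\right)$, $\mu=\frac2k\left(1+\frac1k\right)^{k-1}$ and $\alpha=\frac1k\left(1+\frac1k\right)$.
\end{theorem}

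By Lemma~\ref{lem:trajectory}, a regular positive trajectory starts while the input is large and lasts fewer than $4/\eps$ steps. A slowly varying input is then still large enough to keep the next $k+1$ states from falling below $-1$. This separation of signs comes from \cite[Proposition~4.23]{JKL}. With the lemma at hand, it reduces to a single inequality.

\begin{prop}\label{prop:slow}
Let $0<\eps\le\frac2k$, and suppose that $|y_n|\le1-\eps$ and $|y_{n+1}-y_n|\le\delta$ for all $n\ge0$. If
\begin{equation}\label{eq:condition}
\frac{B+3}{k}+\Bigl(k+\frac4\eps\Bigr)\delta\le2,
\end{equation}
then $\|v\|_\infty\le B$.
\end{prop}

\begin{proof}
Call $n\ge0$ a \emph{reversal} if, for some $p$ with $n-k-1\le p<n$, one of $v_p,v_n$ is greater than $1$ and the other is less than $-1$. A positive trajectory is regular unless its first index is a reversal. So if there is no reversal, Lemma~\ref{lem:trajectory} gives $v_n\le B$ for all $n$, and $v_n\ge-B$ follows by symmetry.

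Suppose instead that there is a first reversal $n$. By symmetry, assume that $v_p>1$ and $v_n<-1$. Then $v_{n-1}\ge-1$, since otherwise $p<n-1$ and $n-1$ would be a reversal. All positive trajectories that start before $n$ are regular, so $v_{n-k-1}\le B$ by the lemma.

Now apply the lemma to the positive trajectory $(v_{m+1},\dots,v_p)$ ending at $p$. It gives $y_{m+1}>1-\frac2k$ and $n-(m+1)\le k+(p-m)<k+\frac4\eps$. Therefore
\[
y_n>1-\frac2k-\Bigl(k+\frac4\eps\Bigr)\delta .
\]
Since $q_n=-1$ by \eqref{eq:sign}, we conclude from \eqref{eq:rec} and \eqref{eq:condition} that
\[
v_n\ge-\frac{k+1}{k}-\frac Bk+y_n+1>1-\frac{B+3}{k}-\Bigl(k+\frac4\eps\Bigr)\delta\ge-1,
\]
a contradiction.
\end{proof}

It remains to insert the constants of \cite{JKL}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:classical} covers the case $\eps\ge\frac2k$. Otherwise, set
\[
t:=k\eps\in(0,2),\qquad\theta:=\frac{e^2}{(k+1)^2\eps}\in(0,1).
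\]

\noindent\textbf{Step 1: $\|v\|_\infty\le B$.}
By \eqref{eq:bernstein}, consecutive samples differ by at most $\delta:=\pi\|f\|_\infty/\lambda_0=\frac{\pi}{16e}\,t\eps(1-\theta)$, and
\[
\Bigl(k+\frac4\eps\Bigr)\delta=\frac{\pi}{16e}\,t(t+4)(1-\theta)\le\frac{3\pi}{4e}(1-\theta)\le1-\theta .
\]
Moreover,
\[
B+3=\Bigl(4-\frac{k^2\eps}{k+1}\Bigr)+\frac{4(k+1)}{e^2}\,\theta\le k+k\theta .
\]
Here we used $4(k+1)\le e^2k$ and that the bracket is at most $k$. The latter is clear for $k\ge4$, and for $k=3$ it follows from $\eps>\frac{e^2}{16}>\frac49$. The two estimates give \eqref{eq:condition}, so Proposition~\ref{prop:slow} applies.

\medskip
\noindent\textbf{Step 2: $B\le M$.}
By the definitions and the inequality $z^2\ge4z-4$,
\begin{align*}
2(k+1)\eps\,(M-B)&=(k\mu-\gamma t)^2+2t^2-8+2\alpha t(2-t)\\
&\ge4k\mu-12+(2t^2-4\gamma t)+2\alpha t(2-t).
\end{align*}
For $k=3$, the last line equals $\frac19(10t^2-24t+20)>0$. For $k\ge4$, we have $\gamma\le\frac98$, and $k\mu\ge\frac{125}{32}$ because $(1+\frac1k)^{k-1}$ increases with $k$. The last line is then at least $4k\mu-12-2\gamma^2\ge\frac{35}{32}>0$.
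\end{proof}

Theorem~\ref{thm:qualitative} follows with $c=1+\lambda_0$ and $C=1+\frac{4}{(k+1)\eps}$, both of which have the stated monotonicity.

\begin{remark}[Larger amplitudes]
Let $f\in PW_1(\mathbb R)$ with $\eps=1-\|f\|_\infty\in(0,\frac2k)$. By \eqref{eq:bernstein} and Proposition~\ref{prop:slow}, we have $\|v\|_\infty\le B$ as soon as
\[
B<2k-3\qquad\text{and}\qquad\lambda\ge\frac{\pi\|f\|_\infty\,k\,(k+4/\eps)}{2k-3-B}.
\]
The first condition holds if $\eps\ge\frac{2}{(k+1)(k-2)}$, so for large $k$ the constant $e^2$ in the amplitude restriction improves to $2$. For instance, $k=11$ suffices for amplitude $0.98$, whereas Theorem~\ref{thm:main} requires $k\ge19$ and Proposition~\ref{prop:classical} requires $k\ge100$.
\end{remark}

\begin{remark}[Local bounds]
As in \cite{JKL}, the size of the state reflects the local amplitude of the signal. Under the hypotheses of Proposition~\ref{prop:slow}, every positive trajectory is regular. If $y^*$ is the largest sample along such a trajectory, then $y^*>1-\frac2k$, and Lemma~\ref{lem:trajectory} with $\eps=1-y^*$ bounds its entries by $B(1-y^*,k)$. States below $-1$ obey the symmetric bound.
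\end{remark}

\section{Conclusions and Future Work}\label{sec:conclusions}

We have derived the stability theorem of \cite{JKL} from one comparison inequality, without solving the linear recurrence or treating constant inputs first.

Two questions remain. First, the proof of Proposition~\ref{prop:slow} allows the state to fall from its largest possible value to $-1$ within $k$ steps, and this is the only source of the restriction on the amplitude. A bound on the speed of descent might remove that restriction for sufficiently high sampling rates. Second, the comparison rests on the nonnegativity of the weights in the average in \eqref{eq:w}. It would be interesting to know which filters of higher order admit a similar argument.

\end{document}
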